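\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\cst}{C$^*$}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\begin{document}
\begin{center}
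{\LARGE\bf Induced primitive ideals need not be primitive}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We disprove the conjecture of Echterhoff and Williams that every separable \cst-dynamical system has the Effros--Hahn induction property. The algebra can be AF, and the group can be polycyclic or have an abelian subgroup of index two. We prove the conjecture for discrete virtually nilpotent groups. We work with measured homogeneous spaces, and this also gives a solution of the Pedersen rigidity problem.
\end{abstract}

\section{Introduction}

Mackey's method \cite{Mac} constructs irreducible representations by induction from stabilizers. Effros and Hahn \cite{EH} proposed that, when the orbit space is badly behaved, the method should still describe the primitive ideals. This was confirmed by Gootman and Rosenberg \cite{GR}, building on work of Sauvageot \cite{Sau}. If a second countable amenable group $G$ acts on a separable \cst-algebra $A$, every primitive ideal of $A \rtimes G$ has the form
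\begin{equation}\label{eq.induced}
\Ind_{G_P}^G J \; , \quad\text{where}\quad P \in \Prim A \; , \quad J \in \Prim(A \rtimes G_P) \; , \quad \Res J = P \; .
\end{equation}
Here $G_P$ is the stabilizer of $P$.

To obtain a list of the primitive ideals, one also needs the converse. Following Echterhoff and Williams \cite{EW}, a system has the \emph{Effros--Hahn induction property} (EHI) if all the ideals \eqref{eq.induced} are primitive. It has \emph{strong EHI} if, for every $P$, each irreducible representation of $A \rtimes G_P$ whose restriction to $A$ has kernel $P$ induces to an irreducible representation. They conjectured that \emph{every separable system has EHI}.

Sauvageot had proved irreducibility when the restriction to $A$ is homogeneous. Echterhoff and Williams obtained it when $P$ is locally closed in $\Prim A$, which covers type I algebras, and when $G_P$ is normal, which covers abelian groups. Ionescu and Williams \cite{IW} proved results of this kind for Fell bundles. To our knowledge the conjecture has remained open, even for amenable groups.

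We show in Section \ref{sec.counter} that the conjecture is false. It fails for an action on a unital AF algebra of the group
$$(\T \times \Z)^2 \rtimes \Z/2 \; ,$$
so the theorem for abelian groups does not survive an extension of index two. It also fails for a polycyclic group. In Section \ref{sec.other} we deduce counterexamples for a connected solvable Lie group, for all groups with a discrete non-abelian free subgroup, and within the \cst-algebra of a countable amenable group.

In the positive direction, we show in Section \ref{sec.homog} that \eqref{eq.induced} is primitive when $G_P$ is discrete and $J$ is maximal among the ideals with restriction $P$. In Section \ref{sec.nilp} we deduce the conjecture for countable virtually nilpotent groups. Strong EHI already fails for $\Z^2 \rtimes \Z/2$, so the two properties are different.

Our point of view resembles that in the work of Vaes \cite{V} on induction for quantum groups. He derives \cst-algebraic theorems from the \emph{measured} homogeneous space $L^\infty(G/H)$, without having $C_0(G/H)$ available beforehand. In our problem, $C_0(G/G_P)$ does not in general act by multipliers of any subquotient of $A$. We therefore ask which measured homogeneous space the ideals of $A$ generate in an induced representation. The positive results hold when it is $L^\infty(G/G_P)$. In the counterexample it is $L^\infty(G/L)$, for a subgroup $L$ not contained in $G_P$. In this part the underlying imprimitivity theorem is Mackey's.

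In Section \ref{sec.pedersen} we use Vaes' strict representations of von Neumann algebras on \cst-modules. Kaliszewski, Omland and Quigg \cite{KOQ1,KOQ2} asked whether the dual coaction determines an action up to outer conjugacy, and proved this for discrete groups. We show that it fails for every non-discrete group.

\begin{notation}
Groups are locally compact and second countable. A \emph{system} $(A,G,\alpha)$ is a continuous action on a separable \cst-algebra. Crossed products are full, tensor products of \cst-algebras are minimal, and ideals of \cst-algebras are closed and two-sided. We write $\M(A)$ for multipliers and $[X]$ for closed linear spans. For a finite group $F$, we put $\Lambda \wr F = \Lambda^F \rtimes F$.
\end{notation}

\section{Preliminaries}

\subsection{Induced representations and induced ideals}

Our references are \cite{Gre,W}. Let $(A,G,\alpha)$ be a system and $H$ a closed subgroup of $G$. We identify a covariant representation $\theta = (\rho,u)$ of $(A,H)$ on $\cH$ with its integrated form. If $J = \ker\theta$, then $\Res J = \ker\rho$. When $H$ is discrete, $\Res J = J \cap A$.

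The representation $\Ind_H^G \theta$ acts on the Borel functions $\xi : G \to \cH$ that satisfy $\xi(gh) = u_h^*\xi(g)$ and are square integrable for a quasi-invariant measure on $G/H$. The group acts by normalized left translations, and
$$(a\xi)(g) = \rho(\alpha_g^{-1}(a))\,\xi(g) \quad\text{for}\;\; a \in A \; .$$
The kernel of $\Ind_H^G\theta$ depends only on $J$ and is denoted by $\Ind_H^G J$. Induction can be done in stages. If $\Pi$ is a covariant representation of $(A,G)$, then
\begin{equation}\label{eq.indres}
\Ind_H^G(\Pi|_{A \rtimes H}) \cong \Pi \ot \lambda_{G/H} \; ,
\end{equation}
where $A$ acts on the first factor only.

Primitive ideals are prime, and a non-zero corner of a prime \cst-algebra is prime. The ideal lattice of a \cst-algebra is distributive, with $I \cap I' = [II']$.

\subsection{The measured homogeneous space}

The von Neumann algebra $Q = L^\infty(G/H)$ acts by multiplication on the space of $\Ind_H^G\theta$. We use the following part of the imprimitivity theorem \cite{Mac,Tak}. See \cite[Sections 4 and 5]{V} for the approach through von Neumann algebraic Morita equivalence.

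\begin{theorem}\label{thm.imprim}
The operators commuting with both $Q$ and $\Ind_H^G\theta$ are exactly those of the form $\xi \mapsto r\xi(\,\cdot\,)$ with $r \in \theta(A \rtimes H)'$.
\end{theorem}

So, when $\theta$ is irreducible,
\begin{equation}\label{eq.criterion}
\Ind_H^G\theta \;\text{ is irreducible} \quad\Longleftrightarrow\quad Q \subset (\Ind_H^G\theta)(A \rtimes G)'' \; .
\end{equation}

\section{Recovering the measured homogeneous space}\label{sec.homog}

We fix a system $(A,G,\alpha)$ and $P \in \Prim A$. We put $H = G_P$ and $Q = L^\infty(G/H)$.

\begin{theorem}\label{thm.maximal}
Suppose that $H$ is discrete. If $J$ is maximal among the ideals of $A \rtimes H$ with restriction $P$, then $J$ and $\Ind_H^G J$ are primitive.
\end{theorem}

A representation of $A$ is \emph{homogeneous} \cite{Eff} if every ideal of $A$ acts either as zero or non-degenerately. Irreducible representations are homogeneous. The next result is due to Sauvageot \cite{Sau}. We include a proof because it shows what a counterexample has to avoid.

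\begin{proposition}\label{prop.sauvageot}
Let $\theta = (\rho,u)$ be a covariant representation of $(A,H)$, where $\rho$ is homogeneous with kernel $P$. Then $Q \subset (\Ind_H^G\theta)(A)''$. In particular, $\Ind_H^G\theta$ is irreducible if $\theta$ is.
\end{proposition}

\begin{proof}
Let $I$ be an ideal of $A$ with a sequential approximate unit $(a_j)$. Then $\rho(\alpha_g^{-1}(a_j))$ tends strongly to $1$ if $I \not\subset \alpha_g(P)$, and is zero otherwise. By dominated convergence, $(\Ind_H^G\theta)(A)''$ contains the characteristic function of the open set
$$O_I = \{ gH \mid I \not\subset \alpha_g(P) \} \; .$$
The space $\Prim A$ is second countable and $T_0$, and $gH \mapsto \alpha_g(P)$ is injective. Hence countably many of the sets $O_I$ separate the points of the standard Borel space $G/H$. They therefore generate its Borel structure. This proves the inclusion, and the last assertion follows from \eqref{eq.criterion}.
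\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.maximal}]
Since $H$ is discrete, $B = A/P$ is a subalgebra of $C = (A \rtimes H)/J$. Take a pure state of $B$ with faithful GNS representation and extend it to a pure state of $C$. Let $\theta = (\rho,u)$ be the resulting irreducible representation of $A \rtimes H$, with cyclic vector $\xi$.

The subspaces $u_h[\rho(A)\xi]$, $h \in H$, have dense span. Each of them carries an irreducible representation of $A$ with kernel $\alpha_h(P) = P$. An ideal that is not contained in $P$ acts non-degenerately on each subspace, and hence on the whole space. So $\rho$ is homogeneous with kernel $P$.

Now $\ker\theta$ contains $J$ and has restriction $P$. By maximality $\ker\theta = J$, and Proposition \ref{prop.sauvageot} applies.
\end{proof}

\section{Failure of the Effros--Hahn induction property}\label{sec.counter}

We fix a non-trivial finite group $F$. We consider three groups of the form $\Lambda = V \rtimes \Z$:
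\begin{enumerate}
\item[(a)] $V = \T$ and $\Lambda = \T \times \Z$;
\item[(b)] $V = \Z^2$, on which the generator of $\Z$ acts by $\left(\begin{smallmatrix} 2 & 1 \\ 1 & 1 \end{smallmatrix}\right)$;
\item[(c)] $V = \{e\}$ and $\Lambda = \Z$.
\end{enumerate}

\begin{theorem}\label{thm.main}
Let $G = \Lambda \wr F$. There exist an action of $G$ on a separable unital AF algebra $A$, an ideal $P \in \Prim A$ and an irreducible representation $\Theta$ of $A \rtimes G_P$, with kernel $J$, such that the following hold.
\begin{enumerate}
\item We have $\Res J = P$, and $\Ind_{G_P}^G \Theta$ is reducible.
\item In cases (a) and (b), the quotient $(A \rtimes G)/\Ind_{G_P}^G J$ has a corner isomorphic to $C^*(F)$. In particular, $\Ind_{G_P}^G J$ is not primitive.
\end{enumerate}
\end{theorem}

For $F = \Z/2$, the group $G$ has an abelian subgroup of index two in case (a) and is polycyclic in case (b).

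We first construct a primitive algebra $T$ with an automorphism $\sigma$ and a non-faithful irreducible representation whose $\sigma$-translates form a faithful family. It is a two-sided version of the AF core of the Cuntz algebra $\mathcal{O}_\infty$ \cite{Cun}.

\subsection{An AF algebra with a chain of ideals}

Let $\Omega$ be the set of finitely supported functions $\Z \to \{0,1,2,\ldots\}$. Let $\Omega_n$ and $\Omega_{<n}$ consist of those supported in $[n,\infty)$ and $(-\infty,n)$, respectively. Put $\cH = \ell^2(\Omega)$ and $\cH_n = \ell^2(\Omega_n) \subset \cH$. Write $\xi_0$ for the basis vector of the zero function. Using $\cH = \ell^2(\Omega_{<n}) \ot \cH_n$, define
$$T_n = 1 \ot \K(\cH_n) \; , \qquad T = \Bigl[\, \C 1 + \sum_{n \in \Z} T_n \Bigr] \; .$$
Since $T_nT_m \subset T_n$ for $n \leq m$, the space $T$ is a separable unital \cst-algebra. Let $e_n \in T_n$ be the tensor product of $1$ with the projection onto $\C\xi_0$.

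The shift of $\Omega$ implements an automorphism $\sigma$ of $T$ with $\sigma(T_n) = T_{n+1}$ and $\sigma(e_n) = e_{n+1}$. The unitaries
$$U_z \delta_\omega = z^{\sum_k \omega(k)}\,\delta_\omega \; , \quad z \in \T \; ,$$
normalize each $T_n$. They implement a continuous action of $\T$ on $T$ that commutes with $\sigma$.

\begin{lemma}\label{lem.T}
The following hold.
\begin{enumerate}
\item $T$ acts irreducibly on $\cH$.
\item $T = [N]$ for a countable, locally finite, $\sigma$-invariant group $N$ of unitaries. In particular, $T$ is AF.
\item There is an irreducible representation $\pi$ of $T$ on $\cH_0$ with
$$\pi(x) = x|_{\cH_0} \;\;\text{for}\; x \in T_m,\ m \geq 0 \; , \qquad \pi(x) = 0 \;\;\text{for}\; x \in T_m,\ m < 0 \; .$$
\item The representations $\pi_n = \pi\sigma^{-n}$ have non-zero, pairwise distinct kernels, and $\bigoplus_n \pi_n$ is faithful.
\end{enumerate}
\end{lemma}

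\begin{proof}
1. As $n \to -\infty$, the projections $e_n$ decrease to the projection of $\cH$ onto $\C\xi_0$. The vector $\xi_0$ is cyclic, because $[T_n\xi_0] = \cH_n$. So $T' = \C1$.

2. Let $N_n$ consist of the operators $1 \ot w$, where $w$ is a signed permutation of the basis of $\cH_n$ that fixes all but finitely many basis vectors. This group is countable and locally finite, and $[N_n] = \C1 + T_n$. For $m \geq n$, the group $N_m$ normalizes $N_n$. Local finiteness is preserved by extensions and directed unions, so the group $N$ generated by all the $N_n$ is locally finite. Then $T$ is a quotient of the AF algebra $C^*(N)$.

3. For $j \geq 1$, let $W_j : \cH_0 \to \cH$ be the isometry that inserts the value $j$ at position $-1$. If $x \in T_m$ with $m \geq 0$, then $xW_j = W_j\,x|_{\cH_0}$. If $m < 0$ and $\xi \in \cH_0$, the vectors $W_j\xi$ lie in $\cH_m$ and tend weakly to zero. Every $x \in T_m$ is compact on $\cH_m$, so $\|xW_j\xi\| \to 0$.

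It follows that the strong limit $\pi(x) = \lim_j W_j^*xW_j$ exists for all $x \in T$, and that $\|xW_j\xi - W_j\pi(x)\xi\| \to 0$. Hence $\pi$ is a representation with the stated values. It is irreducible since $\pi(T_0) = \K(\cH_0)$.

4. We have $T_m \subset \ker\pi_n$ exactly when $m < n$. Moreover, $\pi_n$ is isometric on $\C1 + \sum_{m \geq n}T_m$, and these algebras have dense union.
\end{proof}

\subsection{A covariant representation containing the compact operators}

Let $\Lambda$ act on $T$, with the generator of $\Z$ acting by $\sigma$. In case (a), $V$ acts by $\operatorname{Ad}U_z$. In the other cases it acts trivially.

We extend $\pi$ to a covariant representation $\theta_0 = (\pi,w)$ of $(T,V)$. In case (a), take $w_z = U_z|_{\cH_0}$. Covariance is immediate on each $T_m$. In case (c) there is nothing to choose.

In case (b), take for $w$ a character $\chi \neq 1$ of $\Z^2$ whose translates $\chi_n$ under $\Z$ tend to $1$ as $|n| \to \infty$. To find one, write $(1,0) = v_s + v_u$ along the contracting and expanding eigenlines of the matrix. These lines have irrational slope, so $v_s \notin \Z^2$. The common class of $v_s$ and $-v_u$ in $\R^2/\Z^2$ has the required property. Its orbit is free and accumulates only at $1$.

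In all three cases, put $\theta = \Ind_V^\Lambda\theta_0$, acting on $\ell^2(\Z) \ot \cH_0$.

\begin{lemma}\label{lem.theta}
The representation $\theta$ is irreducible and its restriction to $T$ is faithful. In cases (a) and (b), $\theta(T \rtimes \Lambda)$ contains the projection $k$ onto $\C(\delta_0 \ot \xi_0)$.
\end{lemma}

\begin{proof}
The restriction to $T$ is $\bigoplus_n\pi_n$. By Lemma \ref{lem.T} it is faithful, and its summands are irreducible and inequivalent. So its commutant is $\ell^\infty(\Z)$. The only elements of $\ell^\infty(\Z)$ that commute with the translations are the scalars.

In case (a), the $\T$-invariant vectors in $\cH_0$ are the multiples of $\xi_0$. Averaging over the compact open subgroup $\T$ thus gives the projection $p \in \theta(T \rtimes \Lambda)$ onto $\ell^2(\Z) \ot \xi_0$. Now $\pi_n(e_m)\xi_0$ equals $\xi_0$ if $n \leq m$ and $0$ otherwise. Hence $k = \theta(e_0 - e_{-1})\,p$.

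In case (b), $V$ acts on the $n$-th summand by $\chi_n$. Choose $f \in C^*(V) = C(\widehat V)$ with $f(\chi) = 1$ and $f(\chi_n) = 0$ for $n \neq 0$. Then $k = \theta(e_0)\theta(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $A = T^{\ot F}$. Let $\Lambda^F$ act factor by factor and let $F$ permute the factors by left translation. Write $F' = F \setminus \{e\}$, list the factor indexed by $e$ first, and define
$$P = \ker\bigl(\id \ot \pi^{\ot F'}\bigr) \; .$$
By Lemma \ref{lem.T}, this is the kernel of an irreducible representation.

We compute the stabilizer. Let $\iota_t : T \to A$ be the embedding at position $t$. Then $\iota_t^{-1}(P)$ is zero for $t = e$ and equals $\ker\pi$ otherwise. Let $g = (\lambda_t)_t \, s \in G$, with $s \in F$, and let $n_t$ be the image of $\lambda_t$ in $\Z$. Then
$$\iota_t^{-1}(\alpha_g(P)) = 0 \;\;\text{for}\; t = s \; , \qquad \iota_t^{-1}(\alpha_g(P)) = \ker\pi_{n_t} \;\;\text{for}\; t \neq s \; .$$
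By part 4 of Lemma \ref{lem.T}, $\alpha_g(P) = P$ forces $s = e$ and $n_t = 0$ for all $t \in F'$. Such elements do preserve $P$. Hence
$$G_P = \Lambda \times V^{F'} \; .$$

Define $\Theta = \theta \ot \theta_0^{\ot F'}$. As an outer tensor product of irreducible representations, it is an irreducible representation of $A \rtimes G_P$. Because $\theta$ is faithful on $T$, the restriction of $\Theta$ to $A$ has kernel $P$.

Inducing $\Theta$ to $\Lambda^F$ gives $\theta^{\ot F}$. This extends to a covariant representation $\Pi$ of $(A,G)$ in which $F$ permutes the tensor factors. Induction in stages and \eqref{eq.indres} give
\begin{equation}\label{eq.decomp}
\Ind_{G_P}^G\Theta \cong \Pi \ot \lambda_F \; ,
\end{equation}
where $\lambda_F$ is the regular representation of $F = G/\Lambda^F$. This is reducible, which proves the first statement.

Suppose now that we are in case (a) or (b), and let $C$ be the image of $A \rtimes G$ under \eqref{eq.decomp}. Its second leg lies in $C^*(F)$. Consider the rank one projection $q = k^{\ot F}$. Since $\Lambda^F$ is open in $G$, Lemma \ref{lem.theta} gives $q \ot 1 \in C$. The range of $q$ is fixed pointwise by $F$, so
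$$(q \ot 1)\bigl(\Pi(s) \ot \lambda_F(s)\bigr)(q \ot 1) = q \ot \lambda_F(s) \quad\text{for all}\;\; s \in F \; .$$
Therefore $(q \ot 1)C(q \ot 1) = q \ot C^*(F)$. Since $F$ is non-trivial, $C^*(F)$ is not prime. So $C$ is not prime either.
\end{proof}

\begin{remark}
In the representation \eqref{eq.decomp}, the support projections of the ideals of $A$ generate $\ell^\infty(\Z^F) = L^\infty(G/L)$, where $L = V^F \rtimes F$. The subgroup $F \subset L$ fixes the kernel of the summand $\pi^{\ot F}$ of $\Theta|_A$, but moves $P$. This is why $A$ does not detect $L^\infty(G/G_P)$, in contrast with Proposition \ref{prop.sauvageot}.
\end{remark}

\section{Subquotients and group \cst-algebras}\label{sec.other}

We say that a group \emph{fails EHI} if it admits a system without EHI.

\begin{proposition}\label{prop.subquotient}
If a quotient of a closed subgroup of $G$ fails EHI, then so does $G$.
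\end{proposition}

\begin{proof}
For quotients, pull back the action and the representation. The stabilizer is replaced by its preimage, and the induced representation generates the same \cst-algebra as before.

Let now $G_1 \subset G$ be closed, and let $(A,P,\Theta)$ be a counterexample for $G_1$, with stabilizer $H$. Let $\Ind A$ be the algebra of continuous functions $f : G \to A$ such that $f(gh) = \alpha_h^{-1}(f(g))$ for $h \in G_1$ and $\|f(\,\cdot\,)\| \in C_0(G/G_1)$. Evaluation at $e$ is a $G_1$-equivariant surjection $\varepsilon : \Ind A \to A$.

Put $P' = \varepsilon^{-1}(P)$. Multiplication by $C_0(G/G_1)$ shows that the stabilizer of $P'$ lies in $G_1$, so it equals $H$. The representation $\Theta \circ \varepsilon$ is irreducible, and its restriction to $\Ind A$ has kernel $P'$. Moreover,
$$\Ind_H^G(\Theta \circ \varepsilon) \cong \Ind_{G_1}^G\bigl((\Ind_H^{G_1}\Theta) \circ \varepsilon\bigr) \; .$$
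The right hand side corresponds to $\Ind_H^{G_1}\Theta$ under Green's Morita equivalence between $(\Ind A) \rtimes G$ and $A \rtimes G_1$ \cite{Gre,W}. So its kernel is not primitive.
\end{proof}

\begin{corollary}
The connected solvable Lie group $\C \times (\C \rtimes \T)$ fails EHI. So does every group with a discrete non-abelian free subgroup.
\end{corollary}

\begin{proof}
View $\R \times \Z$ as a closed subgroup of $\C$. The map $(x,y) \mapsto (x+y,x-y)$ turns the flip into $(x,y) \mapsto (x,-y)$. It thus realizes $(\R \times \Z) \wr \Z/2$ as a closed subgroup of $\C \times (\C \rtimes \T)$, and this subgroup surjects onto $(\T \times \Z) \wr \Z/2$.

A non-abelian free group contains free groups of every finite rank. So it has the finitely generated group of case (b) as a subquotient.
\end{proof}

The failure also occurs in Mackey's original setting of a normal subgroup.

\begin{corollary}
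There exist a countable amenable group $\Gamma$, a locally finite normal subgroup $\Gamma_0$, an ideal $P_0 \in \Prim C^*(\Gamma_0)$ and an irreducible representation $v$ of $\Gamma_{P_0}$ with the following properties. The restriction of $v$ to $C^*(\Gamma_0)$ has kernel $P_0$, and the kernel of $\Ind_{\Gamma_{P_0}}^\Gamma v$ in $C^*(\Gamma)$ is not primitive.
\end{corollary}

\begin{proof}
Take case (b) of Theorem \ref{thm.main} and the group $N$ of Lemma \ref{lem.T}. Put $\Gamma_0 = N^F$ and $\Gamma = \Gamma_0 \rtimes G$. There is a $G$-equivariant surjection $C^*(\Gamma_0) \to A$. Let $P_0$ be the preimage of $P$, so that $\Gamma_{P_0} = \Gamma_0 \rtimes G_P$. Let $v$ be the pullback of $\Theta$. Since $C^*(\Gamma) = C^*(\Gamma_0) \rtimes G$, the representations induced from $v$ and from $\Theta$ generate the same \cst-algebra.
\end{proof}

\section{Virtually nilpotent stabilizers}\label{sec.nilp}

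\begin{theorem}\label{thm.nilp}
Let $(A,G,\alpha)$ be a system and $P \in \Prim A$. If $G_P$ is discrete and virtually nilpotent, every ideal \eqref{eq.induced} associated with $P$ is primitive. In particular, every system with a countable virtually nilpotent group has EHI.
\end{theorem}

Together with case (c) of Theorem \ref{thm.main}, this gives an action of $\Z \wr \Z/2$ that has EHI but not strong EHI.

We shall show that $J$ is automatically maximal in the sense of Theorem \ref{thm.maximal}. Related maximality theorems for prime ideals were proved by Echterhoff \cite{Ech}. Recall that a proper $H$-invariant ideal is \emph{$H$-prime} if, whenever it contains the product of two $H$-invariant ideals, it contains one of them.

\begin{lemma}\label{lem.compact}
Let a compact group $K$ act continuously on a \cst-algebra $D$, commuting with an action of a group $H$. Let $I \subset I'$ be $H$-invariant ideals, where $I$ is $H$-prime. If $\bigcap_{k \in K}k(I') \subset I$, then $I = I'$.
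\end{lemma}

\begin{proof}
For $Y \subset K$, put $I_Y = \bigcap_{k \in Y}k(I')$. These ideals are $H$-invariant. There is a $k \in K$ such that $I_Y \subset I$ for every neighbourhood $Y$ of $k$. Otherwise, finitely many sets $Y$ with $I_Y \not\subset I$ would cover $K$, and $H$-primeness would give $I_K \not\subset I$.

For $a \in I'$ and such a neighbourhood $Y$, we get
$$\operatorname{dist}(k(a),I) \leq \operatorname{dist}(k(a),I_Y) = \sup_{l \in Y}\operatorname{dist}(k(a),l(I')) \leq \sup_{l \in Y}\|k(a) - l(a)\| \; .$$
Shrinking $Y$ gives $k(I') \subset I \subset I'$. Hence $k^n(I') \subset I$ for all $n \geq 1$. Since $K$ is compact, the identity lies in the closure of these powers. So $I' \subset I$.
\end{proof}

For finite extensions we use the incomparability theorem of Lorenz and Passman \cite{LP}. If $R * F$ is a ring-theoretic crossed product of a unital ring by a finite group, and $J \subsetneq J'$ are prime ideals of $R * F$, then $J \cap R \neq J' \cap R$. Primeness of $J'$ can be dropped, because an ideal that is maximal among those meeting $R$ in $J \cap R$ is prime.

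\begin{proposition}\label{prop.incomp}
Let a countable virtually nilpotent group $H$ act on a prime \cst-algebra $B$. Let $J$ be a prime ideal of $B \rtimes H$ with $J \cap B = 0$. Then every ideal $J' \supsetneq J$ satisfies $J' \cap B \neq 0$.
\end{proposition}

\begin{proof}
If $Z$ is a normal subgroup of $H$, then $H$ acts on $B \rtimes Z$ by conjugation, and $J \cap (B \rtimes Z)$ is $H$-prime. Indeed, an $H$-invariant ideal $I$ of $B \rtimes Z$ generates the ideal $[I(B \rtimes H)]$, and this operation respects products.

Suppose first that $H$ is nilpotent, with upper central series $\{e\} = Z_0 \subset \cdots \subset Z_c = H$. Put $D_i = B \rtimes Z_i$. Assuming $J' \cap B = 0$, we prove by induction that $J' \cap D_i = J \cap D_i$. For $i = c$ this contradicts $J' \neq J$.

The compact dual group $K$ of $Z_{i+1}/Z_i$ acts on $D_{i+1}$ by $k(bu_z) = k(zZ_i)\,bu_z$, with fixed point algebra $D_i$. This action commutes with that of $H$, because $Z_{i+1}/Z_i$ is central in $H/Z_i$. By averaging, a $K$-invariant ideal has an approximate unit in $D_i$. So $\bigcap_k k(J' \cap D_{i+1})$ is generated by $J' \cap D_i = J \cap D_i$, and it lies in $J$. Lemma \ref{lem.compact} completes the induction step.

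In the general case, we may assume that $B$ is unital. Otherwise, pass to the unitization $\widetilde B$, to the prime ideal
$$\widetilde J = \ker\bigl(\widetilde B \rtimes H \to \M((B \rtimes H)/J)\bigr)$$
and to $\widetilde J + J'$. This suffices because $B$ is essential in $\widetilde B$ and $(\widetilde J + J') \cap (B \rtimes H) = J'$.

Let $H_0$ be a nilpotent normal subgroup of finite index. Put $R = B \rtimes H_0$, $J_0 = J \cap R$ and $J_0' = J' \cap R$. As a ring, $B \rtimes H$ is a crossed product $R * (H/H_0)$, in which $J$ is algebraically prime. So $J_0' \supsetneq J_0$.

By Zorn's lemma, choose an ideal $J_1$ of $R$ that is maximal subject to $\bigcap_{h \in H}h(J_1) = J_0$. The intersection has finitely many terms. Since $J_0$ is $H$-prime, $J_1$ is prime. Since $B$ is prime and $J_0 \cap B = 0$, we have $J_1 \cap B = 0$.

The ideal $J_0'$ is $H$-invariant and strictly contains $J_0$, so it is not contained in $J_1$. By the nilpotent case, the $H_0$-invariant ideal $I = (J_0' + J_1) \cap B$ is non-zero. Using primeness of $B$ and distributivity, we find
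$$0 \neq \bigcap_{h \in H/H_0}\alpha_h(I) \subset \bigcap_{h \in H/H_0}\bigl(J_0' + h(J_1)\bigr) = J_0' + J_0 \subset J' \; . \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.nilp}]
Put $H = G_P$ and $B = A/P$. The ideals of $A \rtimes H$ with restriction $P$ correspond to the ideals of $B \rtimes H$ that meet $B$ trivially. By Proposition \ref{prop.incomp}, a primitive one is maximal among them. Theorem \ref{thm.maximal} applies.
\end{proof}

\section{Strict representations and Pedersen rigidity}\label{sec.pedersen}

Two actions are \emph{outer conjugate} if one is conjugate to a cocycle perturbation of the other. Their dual coactions are then conjugate. The \emph{Pedersen rigidity problem} \cite{KOQ1,KOQ2} asks whether the converse holds. It is known to hold for discrete groups, for stable algebras and for commutative algebras.

\begin{theorem}\label{thm.pedersen}
Every non-discrete group $G$ has actions on two non-isomorphic separable \cst-algebras whose dual coactions are conjugate. Consequently, the dual coaction determines every action of $G$ up to outer conjugacy if and only if $G$ is discrete.
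\end{theorem}

A representation of a von Neumann algebra on a \cst-module is \emph{strict} \cite[Definition 3.1]{V} if it is strong$^*$ continuous on bounded sets. This holds for $L^\infty(G)$ acting on $L^2(G) \ot \E$. Strongly continuous deformations in $L^\infty(G)$ can therefore be used to build isomorphisms of \cst-modules. Measurable trivializations of vector bundles were used by Buss and Meyer \cite{BM} for the related question of uniqueness of generalized fixed point algebras.

View $S^2$ as two closed discs glued along $\T$. For $d \in \{0,1\}$, let $\mathcal{L}_d$ be the Hilbert $C(S^2)$-module of pairs $(f_+,f_-)$ of continuous functions on the disc with $f_+(z) = z^df_-(z)$ on $\T$.

\begin{lemma}\label{lem.trivial}
If $G$ is non-discrete, there is a unitary $L^2(G) \ot \mathcal{L}_0 \to L^2(G) \ot \mathcal{L}_1$ that intertwines the representations of $L^\infty(G)$.
\end{lemma}

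\begin{proof}
The Haar measure has no atoms. So there is a strongly continuous path of projections $(p_r)_{0 \leq r \leq 1}$ in $L^\infty(G)$ from $0$ to $1$. For $z \in \T$, put
$$u(rz) = zp_r + 1 - p_r \; .$$
This is a strong$^*$ continuous unitary valued function on the disc, with $u(z) = z1$ on $\T$. The elements of $L^2(G) \ot \mathcal{L}_d$ are the pairs of norm continuous $L^2(G)$-valued functions that satisfy the gluing condition of $\mathcal{L}_d$. The map $(f_+,f_-) \mapsto (uf_+,f_-)$ is the required unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.pedersen}]
Put $\E_d = \mathcal{L}_0 \oplus \mathcal{L}_d$ and $A_d = C_0(G) \ot \K(\E_d)$, with $G$ acting by left translation on $C_0(G)$. Then
$$A_d \rtimes G \cong \K(L^2(G) \ot \E_d) \; .$$
Under this isomorphism the dual coaction is $x \mapsto W(x \ot 1)W^*$, where $W \in \M(C_0(G) \ot C^*(G))$ is the function $g \mapsto g$. It thus depends only on the $C_0(G)$-module $L^2(G) \ot \E_d$. By Lemma \ref{lem.trivial}, the two dual coactions are conjugate.

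Suppose that $A_1$ is isomorphic to $A_0 = M_2(C_0(G \times S^2))$. Then $\M(A_1)$ contains a unital copy of $M_2(\C)$. Evaluating at $e \in G$, we see that $\K(\E_1)$ contains one too. So $\E_1$ is the direct sum of two isomorphic line bundles and has even Chern number. But its Chern number is $\pm1$. Hence $A_0 \not\cong A_1$.

Outer conjugate actions have isomorphic algebras. The last assertion therefore follows from the discrete case in \cite{KOQ1}.
\end{proof}

\section{Final remarks}

Theorem \ref{thm.main} is consistent with \cite{GR}. For amenable groups the list \eqref{eq.induced} contains all primitive ideals, and we have shown that it can contain other ideals as well.

Neither hypothesis on the stabilizer can be removed from Theorem \ref{thm.nilp}. In case (a) of Theorem \ref{thm.main} the stabilizer is abelian but not discrete. In case (b) it is discrete and metabelian.

We have not determined exactly which groups fail EHI. In particular, our results do not decide whether a connected nilpotent Lie group can do so.

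\end{document}
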